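\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{\textsc{Anscombe's Problem and Poisson--Tweedie Likelihoods}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a sample from the Poisson--Tweedie family of known index $\alpha$,
with both parameters unknown. We show that overdispersion is necessary and
sufficient for the likelihood equations to have a solution exactly when
$-1\leq\alpha\leq1/2$. We also prove that the solution is unique when
$-1\leq\alpha\leq0$ and when $\alpha=1/2$. Thus the conjecture made by
Anscombe [1950] for the negative binomial law ($\alpha=0$), and proved by Levin
and Reeds [1977], remains true for the P\'{o}lya--Aeppli and Poisson--inverse
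Gaussian laws. It is false for the Neyman type A law, whose likelihood can have
arbitrarily many local maxima.

\textbf{Key words. }Contagious Distributions; Maximum Likelihood;
Overdispersion; Poisson--Tweedie Laws.

\textbf{AMS 2020 classifications: }62F10; 60E05
\end{abstract}

\section{Introduction, notation and statements}

Let $x_1,\dots,x_n$ be a sample of counts, to be fitted by a two-parameter law
whose variance exceeds its mean. For the negative binomial law, Anscombe [1950]
conjectured that the likelihood equations have one solution if the sample
variance exceeds the sample mean, and none otherwise. This was established by
Simonsen [1976] and by Levin and Reeds [1977] (see also Arag\'{o}n \textit{et
al.} [1992]). The classical competitors of the negative binomial are the
\textsl{Neyman type A}, \textsl{P\'{o}lya--Aeppli} and \textsl{Poisson--inverse
Gaussian} laws (see Neyman [1939], Willmot [1987] and Johnson \textit{et al.}
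[2005]). All four belong to the \textsl{Poisson--Tweedie} class, studied for
instance in Hougaard \textit{et al.} [1997], J{\o}rgensen and Kokonendji [2016]
and Bonat \textit{et al.} [2018].

We call \textsl{Anscombe's problem} the question of whether the same statement
holds for the other members of this class. To our knowledge, neither its
existence part nor its uniqueness part has been proved for any of them. In this
paper we settle the existence part for the whole class, and the uniqueness part
outside one interval of indices. Both parts are settled for the three laws
named above.

\subsection{Preliminaries}

For $\alpha<1$, set
\begin{equation*}
\psi(w)=\int_0^w(1-u)^{\alpha-1}\,\mathrm{d}u,\qquad y(w)=w\psi'(w),
\end{equation*}
and let the parameter $p$ range over $(0,1)$. We also allow $\alpha=-\infty$,
in which case $\psi(w)=e^w-1$ and $p$ ranges over $(0,\infty)$. In all cases
$y(p)$ increases from $0$ to $\infty$. Define polynomials $b_x$ by
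\begin{equation*}
e^{\lambda\psi(w)}=\sum_{x\geq0}b_x(\lambda)w^x .
\end{equation*}
Then $b_0=1$ and, for $x\geq1$, $b_x(\lambda)$ is a combination of
$\lambda,\dots,\lambda^x$ with positive coefficients.

\bigskip

\textbf{Definition A.} The \textsl{Poisson--Tweedie law} of index $\alpha$,
with parameters $\lambda>0$ and $p$, is given by
\begin{equation*}
\mathbb{P}(X=x)=b_x(\lambda)\,p^xe^{-\lambda\psi(p)},\qquad x=0,1,2,\dots
\end{equation*}
The indices $\alpha=-\infty$, $-1$, $0$ and $1/2$ give respectively the Neyman
type A, P\'{o}lya--Aeppli, negative binomial and Poisson--inverse Gaussian laws.

\bigskip

The index is always regarded as known. A \textsl{sample} consists of
non-negative integers $x_1,\dots,x_n$, not all zero, together with known
\textsl{exposures} $t_1,\dots,t_n>0$. The observations are modelled as
independent, with parameters $(\lambda t_i,p)$, so that unit exposures give the
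i.i.d. case. With $N=\sum x_i$ and $T=\sum t_i$, the log-likelihood is
\begin{equation}
\ell(\lambda,p)=\sum_{i=1}^n\log b_{x_i}(\lambda t_i)+N\log p-\lambda T\psi(p).
\label{ell}
\end{equation}

\textbf{Definition B.} A sample is \textsl{overdispersed} if
\begin{equation*}
\sum_{i=1}^n\frac{x_i(x_i-1)}{t_i}>\frac{N^2}{T}.
\end{equation*}
For unit exposures, this reads $n^{-1}\sum(x_i-\bar x)^2>\bar x$.

\bigskip

In this notation, the known result is the following.

\bigskip

\textsc{Theorem 0} (Simonsen [1976], Levin and Reeds [1977])\textbf{.}
\textit{Let $\alpha=0$, with unit exposures. Then $\ell$ has exactly one
stationary point if the sample is overdispersed, and none otherwise.}

\bigskip

The proof of Levin and Reeds uses the variation diminishing property of the
Laplace transform. It depends on the product formula
$x!\,b_x(\lambda)=\lambda(\lambda+1)\cdots(\lambda+x-1)$, which is special to
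$\alpha=0$. Theorem 0 will not be used below.

\subsection{Main results}

Our first result identifies the indices for which overdispersion is the right
existence criterion.

\begin{theorem}
\label{T1}For $\alpha\in[-\infty,1)$, the following are equivalent:
\begin{enumerate}
\item for every sample, $\ell$ has a stationary point if, and only if, the
sample is overdispersed;
\item $-1\leq\alpha\leq1/2$.
\end{enumerate}
When they hold, $\ell$ attains its supremum exactly for the overdispersed
samples. When they fail, there is a sample with unit exposures, and with
variance strictly smaller than its mean, for which $\ell$ attains its supremum
and has at least two stationary points.
\end{theorem}

The second result concerns uniqueness.

\begin{theorem}
\label{T2}Let $-1\leq\alpha\leq0$ or $\alpha=1/2$. For every overdispersed
sample, $\ell$ has exactly one stationary point, which is its global maximum.
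\end{theorem}

\textbf{Remarks.} (I) The P\'{o}lya--Aeppli and Poisson--inverse Gaussian laws
are therefore the two extreme members of the class for which Anscombe's
statement is true. In terms of the Tweedie power $(2-\alpha)/(1-\alpha)$, the
range in Theorem \ref{T1} is $[3/2,3]$.

(II) Uniqueness for $0<\alpha<1/2$ is \textsl{not} proved here. It is the only
case which the two theorems leave undecided.

\bigskip

Section \ref{S2} establishes two inequalities for the logarithmic derivatives
of $b_x$ (Propositions \ref{Pmean} and \ref{Pvar}). The theorems are deduced
from them in Section \ref{S3}. Section \ref{S4} describes the failure of
uniqueness for the Neyman type A law.

\section{Ancillary lemmas\label{S2}}

A dot will denote the operator $\lambda\,\mathrm{d}/\mathrm{d}\lambda$. Set
\begin{equation*}
\kappa_x=\dot b_x/b_x,\qquad V_x=\dot\kappa_x .
\end{equation*}
These are the mean and variance of a random integer $K$, whose probability of
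being $k$ is proportional to the term of degree $k$ in $b_x(\lambda)$. (The law
in Definition A is that of a Poisson number of clusters, and $K$ is the number
of clusters given $X=x$.) Thus $\kappa_0=V_0=V_1=0$ and $\kappa_1=1$, while
$1<\kappa_x<x$ and $V_x>0$ for $x\geq2$. Differentiating the generating
function gives
\begin{equation}
\lambda\psi(w)e^{\lambda\psi(w)}=\sum_{i}\kappa_ib_iw^i,\qquad
\lambda y(w)e^{\lambda\psi(w)}=\sum_{i}ib_iw^i. \label{gen}
\end{equation}
We shall compare $\kappa_x/x$ with the function $R$ defined by
\begin{equation*}
R(y(p))=\frac{\psi(p)}{y(p)},\qquad R(0)=1 .
\end{equation*}
Put $a=\psi''(0)$ and $d=a^2-\psi'''(0)/3$, and write
$x_{(j)}=x(x-1)\cdots(x-j+1)$. Since
\begin{equation*}
\frac{x!\,b_x(\lambda)}{\lambda^x}=1+\frac{ax_{(2)}}{2\lambda}
+\left(\frac{\psi'''(0)x_{(3)}}{6}+\frac{a^2x_{(4)}}{8}\right)
\frac1{\lambda^2}+\cdots,
\end{equation*}
we have, for every index, the convergent expansions
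\begin{align}
\kappa_x(\lambda)&=x-\frac{ax_{(2)}}{2\lambda}
+\frac{d\,x_{(3)}+a^2x_{(2)}/2}{\lambda^2}+O(\lambda^{-3}),
&&\lambda\to\infty, \label{expk}\\
R(y)&=1-\frac{a}{2}\,y+d\,y^2+O(y^3),&&y\to0. \label{expR}
\end{align}

For the remainder of this section we assume $-1\leq\alpha\leq1/2$. The symbols
$\psi$ and $y$, without an argument, stand for $\psi(p)$ and $y(p)$, and
\begin{equation*}
q=1-p,\qquad\rho=\frac{\psi}{y},\qquad
g=\frac{\mathrm{d}\psi}{\mathrm{d}y}=\frac{q}{1-\alpha p},\qquad h=\rho-g .
\end{equation*}
As a function of $y$, $g$ decreases strictly from $1$ to $0$, and $\rho=R(y)$
is its average over $(0,y)$. Hence $\rho$ also decreases strictly from $1$ to
$0$, and
\begin{equation}
yR'(y)=-h<0. \label{Rprime}
\end{equation}
We can therefore write $h=H(\rho)$, where $H$ is smooth on $(0,1)$ and
continuous on $(0,1]$, with $H(1)=0$. From $1-\alpha\psi=q^\alpha$ one obtains
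\begin{equation}
\frac1y+1-\alpha\rho=\frac1p,\qquad\frac1y-\alpha h=\frac gp. \label{alg}
\end{equation}

\begin{lemma}
\label{Lconv}The function $R$ is convex. The function $H$ is concave, and
$H'<1$.
\end{lemma}

\begin{proof}
We have $\mathrm{d}y/\mathrm{d}p=q^{\alpha-2}(1-\alpha p)$ and
$\mathrm{d}g/\mathrm{d}p=-(1-\alpha)(1-\alpha p)^{-2}$, so that
\begin{equation*}
-\frac{\mathrm{d}g}{\mathrm{d}y}=\frac{(1-\alpha)q^{2-\alpha}}{(1-\alpha p)^3}.
\end{equation*}
This is non-increasing in $p$ provided $(2-\alpha)(1-\alpha p)\geq3\alpha q$.
The last inequality is linear in $p$. It holds at $p=1$, and it holds at $p=0$
because $\alpha\leq1/2$. Thus $g$ is convex in $y$, and so is
$R(y)=\int_0^1g(uy)\,\mathrm{d}u$.

Next, $H'=1-\mathrm{d}g/\mathrm{d}\rho<1$. By (\ref{Rprime}),
$\mathrm{d}g/\mathrm{d}\rho=A(p)/B(p)$, where
\begin{equation*}
A(p)=-y^2\frac{\mathrm{d}g}{\mathrm{d}y}
=\frac{(1-\alpha)p^2q^\alpha}{(1-\alpha p)^3},\qquad B(p)=\psi-yg .
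\end{equation*}
Both functions vanish at $p=0$, and $B'(p)=(1-\alpha)y(1-\alpha p)^{-2}>0$.
With $\theta=\alpha/(1-\alpha)\in[-1/2,1]$,
\begin{equation*}
\frac{A'(p)}{B'(p)}
=g\left(2-\frac{\alpha p}{q}+\frac{3\alpha p}{1-\alpha p}\right)
=2g+\theta(1-g)(3g-1).
\end{equation*}
The derivative of the right side in $g$ is $2+\theta(4-6g)$, which is
non-negative on $[0,1]$. So $A'/B'$ is non-increasing in $p$. The same is then
true of $A/B$, which is the average of $A'/B'$ over $(0,p)$ with respect to
$\mathrm{d}B$. Hence $\mathrm{d}g/\mathrm{d}\rho$ is non-decreasing in $\rho$,
and $H$ is concave.
\end{proof}

\bigskip

Now fix $p$, and set $\beta=\alpha p/q$, so that $1+\beta\rho=q^{-\alpha}$. A
direct computation gives
\begin{equation*}
\Lambda(w):=y(w)-y+\beta\left(\psi(w)-\psi\right)
=\frac{(w-p)(1-w)^{\alpha-1}}{q}.
\end{equation*}
We need the Taylor coefficients of two quotients:
\begin{align*}
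S(w)&=\frac{\psi(w)-\psi}{\Lambda(w)}=S(0)-\sum_{j\geq1}\sigma_jw^j,\\
D(w)&=\frac{\psi(w)-\psi}{y(w)-y}=\frac{S(w)}{1-\beta S(w)}
=\rho-\sum_{j\geq1}\delta_jw^j .
\end{align*}
Since $S(0)=\rho/(1+\beta\rho)$, they yield two factorizations:
\begin{align}
\psi(w)-\rho y(w)&=-\left(y(w)-y\right)\sum_{j\geq1}\delta_jw^j, \label{facD}\\
\psi(w)-\rho y(w)&=-(1+\beta\rho)\,\Lambda(w)\sum_{j\geq1}\sigma_jw^j.
\label{facS}
\end{align}

\begin{lemma}
\label{Lcoef}(i) If $\alpha=-1$, then $\sigma_1=1$ and $\sigma_j=0$ for
$j\geq2$. If $\alpha>-1$, then every $\sigma_j$ is positive, and
$\partial\log\sigma_j/\partial q$ is decreasing in $j$.

(ii) For every $j\geq2$, $\delta_j>0$.
\end{lemma}

\begin{proof}
If $\alpha=-1$, then $S(w)=1-w$ and $D(w)=q(1-w)/(1-pw)$, so that
$\delta_j=q^2p^{j-1}$. Let $\alpha>-1$, and put
$c=\sin(\pi\alpha)/(\pi\alpha)>0$. We use the elementary integral
\begin{equation*}
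c\int_0^\infty\frac{\tau^{-\alpha}\,\mathrm{d}\tau}{(\tau+q)(\tau+z)}
=\frac{z^{-\alpha}-q^{-\alpha}}{\alpha(q-z)},\qquad z\notin(-\infty,0],
\end{equation*}
the case $\alpha=0$ being understood by continuity. With $z=1-w$, it gives
\begin{equation}
S(w)=cq^{1+\alpha}\int_0^\infty\frac{\tau^{-\alpha}}{\tau+q}\cdot
\frac{1-w}{1-w+\tau}\,\mathrm{d}\tau, \label{Sint}
\end{equation}
and therefore
\begin{equation*}
\sigma_j=cq^{1+\alpha}\int_0^\infty
\frac{\tau^{1-\alpha}}{(\tau+q)(1+\tau)^{j+1}}\,\mathrm{d}\tau>0 .
\end{equation*}
It follows that $\partial\log\sigma_j/\partial q=(1+\alpha)/q-m_j$, where $m_j$
is the mean of $1/(\tau+q)$ under the density proportional to the last
integrand. Passing from $j$ to $j+1$ multiplies this density by a decreasing
function of $\tau$, and so increases $m_j$. This proves (i).

By (\ref{Sint}), $S$ is analytic off $[1,\infty)$ and has negative imaginary
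part in the upper half-plane. It is positive on $(-\infty,1)$, and
$S(w)=o(|w|)$ as $w\to-\infty$. Moreover, $\beta S<p$ on $(-\infty,1)$. This is
clear for $\alpha\leq0$. For $\alpha>0$, bounding the second fraction in
(\ref{Sint}) by $1$ gives $S<q/\alpha$, as required.

Hence $-D$ is analytic off $[1,\infty)$, is real on $(-\infty,1)$, and maps the
upper half-plane into itself. By Nevanlinna's theorem (see Donoghue [1974,
Ch.~II]), such a function has the form
\begin{equation*}
-D(w)=c_0+c_1w+\int_{[1,\infty)}
\left(\frac1{t-w}-\frac{t}{1+t^2}\right)\nu(\mathrm{d}t),
\end{equation*}
where $\nu$ is a positive measure integrating $(1+t^2)^{-1}$. Since $D$ is not
constant and is $o(|w|)$ at $-\infty$, we have $\nu\neq0$. Thus
$\delta_j=\int t^{-j-1}\nu(\mathrm{d}t)>0$ for $j\geq2$.
\end{proof}

\bigskip

The first factorization gives a lower bound on $\kappa_x$.

\begin{proposition}
\label{Pmean}For $-1\leq\alpha\leq1/2$, every $x\geq2$ and every $\lambda>0$,
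\begin{equation*}
\kappa_x(\lambda)>xR\left(\frac{x-1}{\lambda}\right).
\end{equation*}
For $x=1$ the two sides are equal.
\end{proposition}

\begin{proof}
Let $x\geq2$, and choose $p$ such that $\lambda y=x-1$. Multiply (\ref{facD})
by $\lambda e^{\lambda\psi(w)}$ and take the coefficient of $w^x$. By
(\ref{gen}),
\begin{equation*}
(\kappa_x-x\rho)\,b_x=\sum_{j=1}^x(j-1)\,\delta_j\,b_{x-j},
\end{equation*}
which is positive by Lemma \ref{Lcoef}(ii).
\end{proof}

\bigskip

The next proposition is an upper bound on $V_x$. For $\alpha\leq0$, it follows
from the second factorization by induction on $x$. For $\alpha=1/2$ we use a
Riccati equation, a familiar device for bounding ratios of Bessel functions
(see e.g. Ruiz-Antol\'{\i}n and Segura [2016]).

\begin{proposition}
\label{Pvar}Let $-1\leq\alpha\leq0$ or $\alpha=1/2$. For every $x\geq2$ and
every $\lambda>0$,
\begin{equation}
V_x(\lambda)<xH\left(\frac{\kappa_x(\lambda)}{x}\right). \label{var}
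\end{equation}
For $x=1$ both sides vanish.
\end{proposition}

\begin{proof}[Proof for $-1\leq\alpha\leq0$]
Fix $x\geq2$, and assume that $V_i\leq iH(\kappa_i/i)$ for $1\leq i<x$.

\medskip

\textit{(a) Two monotonicity properties.} Since
$(1-w)\psi'(w)=1-\alpha\psi(w)$, formula (\ref{gen}) gives
$(i+1)b_{i+1}=(\lambda+i-\alpha\kappa_i)b_i$. Taking logarithmic derivatives,
\begin{equation}
\kappa_{i+1}-\kappa_i=\frac{\lambda-\alpha V_i}{\lambda+i-\alpha\kappa_i}>0,
\qquad i\geq0. \label{incr}
\end{equation}
We claim that also
\begin{equation}
\frac{\kappa_1}{1}>\frac{\kappa_2}{2}>\cdots>\frac{\kappa_x}{x}. \label{decr}
\end{equation}
The first inequality is clear. For $2\leq i<x$, choose $p$ such that
$\rho=\kappa_i/i$. Then $\lambda<i/y$ by Proposition \ref{Pmean}, and
$V_i\leq ih$ by assumption. Using $\alpha\leq0$ and (\ref{alg}),
\begin{equation*}
\rho(\lambda+i-\alpha\kappa_i)-(\lambda-\alpha V_i)
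>i\left[\rho(1-\alpha\rho)-\frac{1-\rho}{y}+\alpha h\right]=\frac{ih}{p}>0 .
\end{equation*}
By (\ref{incr}), $\kappa_{i+1}-\kappa_i<\kappa_i/i$, which proves (\ref{decr}).

\medskip

\textit{(b) An identity for $V_x-xh$.} Fix $\lambda_0>0$. Let $p_0$ be the
value of $p$ for which $\rho=\kappa_x(\lambda_0)/x$, and put
$\mu=\lambda_0y(p_0)$. We now let $p$ vary with $\lambda$ according to
$\lambda y(p)=\mu$. Then
\begin{equation}
\dot q=pg>0,\qquad\dot\rho=h,\qquad\dot\beta=-\frac{\beta}{1-\alpha p}.
\label{dots}
\end{equation}
Multiply (\ref{facS}) by $\lambda e^{\lambda\psi(w)}$ and take the coefficient
of $w^x$. This gives, for all $\lambda$,
\begin{equation}
(\kappa_x-x\rho)\,b_x=(1+\beta\rho)\sum_{i=0}^{x-1}\sigma_{x-i}\,b_i\,\xi_i,
\qquad\xi_i=\mu(1+\beta\rho)-i-\beta\kappa_i. \label{ident}
\end{equation}
Both sides vanish at $\lambda_0$. Differentiating there, we get
\begin{equation}
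\frac{(V_x-xh)\,b_x}{1+\beta\rho}
=\sum_{i=0}^{x-1}\left(\dot\sigma_{x-i}+\sigma_{x-i}\kappa_i\right)b_i\,\xi_i
+\sum_{i=0}^{x-1}\sigma_{x-i}\,b_i\,\dot\xi_i=:\Sigma_1+\Sigma_2. \label{two}
\end{equation}
All quantities below are evaluated at $\lambda_0$. Note that $\beta\leq0$.

\medskip

\textit{(c) The first sum.} If $\alpha=-1$, only the term $i=x-1$ is present,
and $\xi_{x-1}=0$ by (\ref{ident}). Hence $\Sigma_1=0$.

Let $\alpha>-1$. We have $\xi_0=\mu(1+\beta\rho)>0$, so by (\ref{ident}) some
$\xi_i$ is negative. If $\xi_i<0$, then $i(1+\beta\kappa_i/i)>\xi_0>0$. By
(\ref{decr}), the factor $1+\beta\kappa_i/i$ is non-decreasing in $i$, so all
later $\xi$'s are negative too. Thus there is $k<x-1$ such that $\xi_i\geq0$
for $i\leq k$ and $\xi_i<0$ for $i>k$. On the other hand,
\begin{equation*}
f_i=\kappa_i+\dot\sigma_{x-i}/\sigma_{x-i}
\end{equation*}
is strictly increasing in $i$, by (\ref{incr}), Lemma \ref{Lcoef}(i) and
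$\dot q>0$. Since the sum in (\ref{ident}) vanishes,
\begin{equation*}
\Sigma_1=\sum_{i=0}^{x-1}\sigma_{x-i}\,b_i\,\xi_i\,(f_i-f_k)<0 .
\end{equation*}

\textit{(d) The second sum.} Write $\langle\cdot\rangle$ for the average over
$0\leq i\leq x-1$ with weights $\sigma_{x-i}b_i$, and put
$M=\langle\kappa_i\rangle-\mu\rho$. The relation $\langle\xi_i\rangle=0$ reads
$\langle i\rangle=\mu-\beta M$. Therefore
\begin{equation*}
Z:=\langle\kappa_i-i\rho\rangle=(1+\beta\rho)M .
\end{equation*}
We have $Z>0$, by (\ref{decr}) and because the weight of $i=x-1$ is positive.
The induction hypothesis and the concavity of $H$ give
\begin{equation*}
V_i\leq ih+H'(\rho)(\kappa_i-i\rho),\qquad0\leq i\leq x-1 .
\end{equation*}
By (\ref{dots}), $\dot\xi_i=\dot\beta(\mu\rho-\kappa_i)+\beta(\mu h-V_i)$.
Since $\beta\leq0$ and $(1-\alpha p)^{-1}+\beta h=1+\beta\rho$, we deduce
\begin{align*}
\langle\dot\xi_i\rangle
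&\leq\frac{\beta M}{1-\alpha p}
+\beta\left[\mu h-(\mu-\beta M)h-H'(\rho)Z\right]\\
&=\beta\left(1-H'(\rho)\right)Z .
\end{align*}
By Lemma \ref{Lconv}, $\Sigma_2\leq0$, with strict inequality if $\alpha<0$.

In every case $\Sigma_1+\Sigma_2<0$, and (\ref{two}) gives (\ref{var}) at
$\lambda_0$.
\end{proof}

\bigskip

\begin{proof}[Proof for $\alpha=1/2$]
Here $\rho=2\sqrt q/(1+\sqrt q)$ and $g=2q/(1+q)$, whence
\begin{equation}
H(1-u)=\frac{u(1-u^2)}{1+u^2}. \label{Hhalf}
\end{equation}
Also $w=\psi(w)(1-\psi(w)/4)$. Lagrange inversion shows that
$\pi_k=\mathbb{P}(K=k)$ is proportional to
\begin{equation*}
\frac{(4\lambda)^k(2x-k-1)!}{(k-1)!\,(x-k)!},\qquad1\leq k\leq x .
\end{equation*}
Thus $k(2x-k-1)\pi_{k+1}=4\lambda(x-k)\pi_k$. Summing over $1\leq k<x$ and
dropping the subscript $x$, we obtain
\begin{equation}
V=(\kappa-1)(2x-\kappa)-4\lambda(x-\kappa). \label{ric}
\end{equation}
Put $u=1-\kappa/x$. Formula (\ref{ric}) and its derivative give
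\begin{equation*}
4\lambda xu<\kappa(2x-\kappa)=x^2(1-u^2),\qquad
\dot V=(1+2xu)V-4\lambda(xu-V).
\end{equation*}
Let $e=xH(\kappa/x)-V$. At a zero of $e$, (\ref{Hhalf}) gives
$xu-V=2xu^3/(1+u^2)$, and so
\begin{equation*}
4\lambda(xu-V)<\frac{2x^2u^2(1-u^2)}{1+u^2}=2xuV .
\end{equation*}
Hence $\dot V>V$ and $\dot e=H'(\kappa/x)V-\dot V<0$ at every zero of $e$.

Finally, $a=1/2$ and $d=0$ in (\ref{expk}), so that
$e=x_{(2)}/(8\lambda^2)+O(\lambda^{-3})$ is positive for large $\lambda$. If
$e$ had a zero, it would have a largest one, at which $\dot e\geq0$. This is
impossible, and therefore $e>0$.
\end{proof}

\section{Proof of Theorems \protect\ref{T1} and \protect\ref{T2}\label{S3}}

The proof has four steps. Step 1 reduces the likelihood equations to a single
equation, and shows that overdispersion always gives a maximum. The converse is
proved for $-1\leq\alpha\leq1/2$ in Step 2, and disproved for all other indices
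in Step 3. Step 4 deals with uniqueness.

\bigskip

\textbf{Step 1.} Let $\alpha\in[-\infty,1)$. By (\ref{ell}),
$\partial\ell/\partial p=(N-\lambda Ty(p))/p$. For fixed $\lambda$, the only
stationary point in $p$ is therefore the maximizer $p(\lambda)$, given by
$y(p(\lambda))=N/(\lambda T)$. (This matching of the mean is classical; see
Sprott [1983].) Set $L(\lambda)=\ell(\lambda,p(\lambda))$. The stationary
points of $\ell$ correspond one-to-one to the zeros of
\begin{equation}
U(\lambda):=\dot L(\lambda)
=\sum_{i=1}^n\kappa_{x_i}(\lambda t_i)-NR\left(\frac{N}{\lambda T}\right).
\label{U}
\end{equation}
Since $R(y)\to0$ as $y\to\infty$, we have $U(\lambda)\to\#\{i:x_i>0\}\geq1$ as
$\lambda\to0$. In particular $L(0+)=-\infty$. As $\lambda\to\infty$,
(\ref{expk}) and (\ref{expR}) give
\begin{equation}
U(\lambda)=-\frac{a}{2\lambda}
\left(\sum_{i=1}^n\frac{x_i(x_i-1)}{t_i}-\frac{N^2}{T}\right)+O(\lambda^{-2}),
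\label{Uinf}
\end{equation}
where $a>0$. Hence $L$ has a finite limit $L(\infty)$. If the sample is
overdispersed, then $L$ is eventually decreasing. It therefore attains its
supremum, and so does $\ell$.

\bigskip

\textbf{Step 2.} Let $-1\leq\alpha\leq1/2$, and suppose that the sample is not
overdispersed. We apply in turn Proposition \ref{Pmean}, the convexity of $R$
(with weights $x_i/N$), and the monotonicity of $R$:
\begin{align*}
\sum_{i=1}^n\kappa_{x_i}(\lambda t_i)
&\geq\sum_{i:x_i>0}x_iR\left(\frac{x_i-1}{\lambda t_i}\right)\\
&\geq NR\left(\frac{1}{\lambda N}\sum_{i=1}^n\frac{x_i(x_i-1)}{t_i}\right)
\geq NR\left(\frac{N}{\lambda T}\right).
\end{align*}
The first inequality is strict if some $x_i\geq2$, and the last one is strict
otherwise. Thus $U>0$, and $\ell$ has neither a stationary point nor a maximum.
With Step 1, this proves the part of Theorem \ref{T1} concerning
$-1\leq\alpha\leq1/2$.

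\bigskip

\textbf{Step 3.} Let $\alpha\notin[-1,1/2]$. For $k\geq2$, consider the sample
with unit exposures made of one observation equal to $k$, of $k-1$ zeros, and
of $k(k-2)$ ones. Its size is $n=k(k-1)$, and its first three factorial moments
are $1$, $1$ and $k-2$. By (\ref{expk}), (\ref{expR}) and (\ref{U}),
\begin{equation*}
\frac{U(\lambda)}{n}=\frac{C_k}{\lambda^2}+O(\lambda^{-3}),\qquad
C_k=(k-3)d+\frac{a^2}{2}.
\end{equation*}
For finite $\alpha$, we have $a=1-\alpha$ and $d=(1-\alpha)(1-2\alpha)/3$. We
can always choose $k$ such that $C_k<0$:
\begin{itemize}
\item if $-\infty<\alpha<-1$, then $C_2=(1-\alpha)(1+\alpha)/6<0$;
\item if $\alpha=-\infty$, then $a=1$, $d=2/3$ and $C_2=-1/6$;
\item if $1/2<\alpha<1$, then $d<0$ and $C_k<0$ for large $k$.
\end{itemize}
For such a $k$, $L$ is eventually strictly decreasing, so that
$L(\lambda_0)>L(\infty)$ for some $\lambda_0$.

Now take $r$ copies of this sample, and add one observation equal to $1$. The
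new sample has mean $1$ and variance strictly smaller than $1$. The function
$p(\lambda)$ depends only on the mean, so the new profile is
$\widetilde L=rL+L_1$, where $L_1$ is the profile of the single observation
$1$. For large $r$ we still have $\widetilde L(\lambda_0)>\widetilde L(\infty)$.
Hence $\widetilde L$ attains its supremum.

By (\ref{Uinf}), however, $\widetilde L$ is eventually strictly increasing, and
so approaches its limit from below. It must then have a local minimum to the
right of its maximum. This gives a second stationary point, and completes the
proof of Theorem \ref{T1}.

\bigskip

\textbf{Step 4.} Let $-1\leq\alpha\leq0$ or $\alpha=1/2$, and let the sample be
overdispersed. Then some $x_i$ is at least $2$. Suppose that $U(\lambda)=0$,
and put
\begin{equation*}
\rho=R\left(\frac N{\lambda T}\right)
=\frac1N\sum_{i=1}^n\kappa_{x_i}(\lambda t_i).
\end{equation*}
By (\ref{Rprime}), Proposition \ref{Pvar} and the concavity of $H$,
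\begin{equation*}
\dot U(\lambda)=\sum_{i=1}^nV_{x_i}(\lambda t_i)-NH(\rho)
<\sum_{i:x_i>0}x_iH\left(\frac{\kappa_{x_i}(\lambda t_i)}{x_i}\right)-NH(\rho)
\leq0 .
\end{equation*}
A smooth function on an interval whose derivative is negative at each of its
zeros has at most one zero. The maximum found in Step 1 is therefore the only
stationary point of $\ell$, and Theorem \ref{T2} is proved.

\section{Further remarks\label{S4}}

\textbf{(I)} The samples of Step 3 are not overdispersed. For the Neyman type A
law, the likelihood of an overdispersed sample can also be multimodal, even
with only two observations.

\begin{proposition}
Let $\alpha=-\infty$ and $m\geq1$. For all sufficiently large $x$, the sample
$(x,2x)$ with unit exposures is overdispersed, and its likelihood has at least
$m$ local maxima.
\end{proposition}

\begin{proof}
The sample is overdispersed when $x>6$. Parametrize the curve $p=p(\lambda)$ by
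$p=x/u$ with $u>0$. Then $\lambda=(3u/2)e^{-x/u}$, which is increasing in $u$.
For fixed $u$, as $x\to\infty$,
\begin{equation*}
\lambda\to0,\qquad NR\left(\frac{N}{\lambda T}\right)=3u(1-e^{-p})\to3u .
\end{equation*}
We have $x!\,b_x(\lambda)=e^{-\lambda}\sum_{j\geq1}j^x\lambda^j/j!$. Hence, for
$s=1,2$, the quantity $\kappa_{sx}(\lambda)+\lambda$ is the mean of the law on
the positive integers with weights proportional to
\begin{equation*}
\left(j^se^{-j/u}\right)^x\frac{(3u/2)^j}{j!}.
\end{equation*}
If $u$ is an integer $k$, the sequence $j^se^{-j/u}$ has its unique maximum at
$j=sk$. We can choose $\varepsilon\in(0,1/2)$ such that this remains true for
$u=k\pm\varepsilon$ and $k=1,\dots,m$. For these values of $u$, dominated
convergence gives $\kappa_{sx}(\lambda)\to sk$, and so $U\to3(k-u)$. For large
$x$, $U$ is thus positive at $u=k-\varepsilon$ and negative at
$u=k+\varepsilon$. Each of these $m$ disjoint intervals contains a local
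maximum of $L$, and hence gives a local maximum of $\ell$.
\end{proof}

\bigskip

\textbf{(II)} Lemma \ref{Lconv} holds on the whole interval $[-1,1/2]$. By Step
4, uniqueness for $0<\alpha<1/2$ would therefore follow from inequality
(\ref{var}) alone. Our induction does not reach these indices, since part (d)
uses $\beta\leq0$. We expect (\ref{var}) to hold for them as well.

\section*{References}

\begin{description}
\item F.~J. Anscombe [1950]. Sampling theory of the negative binomial and
logarithmic series distributions. \textit{Biometrika} \textbf{37}, 358--382.

\item J. Arag\'{o}n, D. Eberly and S. Eberly [1992]. Existence and uniqueness
of the maximum likelihood estimator for the two-parameter negative binomial
distribution. \textit{Statist. Probab. Lett.} \textbf{15}, 375--379.

\item W.~H. Bonat, B. J{\o}rgensen, C.~C. Kokonendji, J. Hinde and C.~G.~B.
Dem\'{e}trio [2018]. Extended Poisson--Tweedie: properties and regression
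models for count data. \textit{Stat. Model.} \textbf{18}, 24--49.

\item W.~F. Donoghue [1974]. \textit{Monotone Matrix Functions and Analytic
Continuation}. Springer.

\item P. Hougaard, M.-L.~T. Lee and G.~A. Whitmore [1997]. Analysis of
overdispersed count data by mixtures of Poisson variables and Poisson
processes. \textit{Biometrics} \textbf{53}, 1225--1238.

\item N.~L. Johnson, A.~W. Kemp and S. Kotz [2005]. \textit{Univariate Discrete
Distributions}, third edition. Wiley.

\item B. J{\o}rgensen and C.~C. Kokonendji [2016]. Discrete dispersion models
and their Tweedie asymptotics. \textit{AStA Adv. Stat. Anal.} \textbf{100},
43--78.

\item B. Levin and J. Reeds [1977]. Compound multinomial likelihood functions
are unimodal: proof of a conjecture of I.~J. Good. \textit{Ann. Statist.}
\textbf{5}, 79--87.

\item J. Neyman [1939]. On a new class of ``contagious'' distributions,
applicable in entomology and bacteriology. \textit{Ann. Math. Statist.}
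\textbf{10}, 35--57.

\item D. Ruiz-Antol\'{\i}n and J. Segura [2016]. A new type of sharp bounds for
ratios of modified Bessel functions. \textit{J. Math. Anal. Appl.}
\textbf{443}, 1232--1246.

\item W. Simonsen [1976]. On the solution of a maximum-likelihood equation of
the negative binomial distribution. \textit{Scand. Actuar. J.}, 220--231.
Correction, \textit{ibid.} (1980).

\item D.~A. Sprott [1983]. Estimating the parameters of a convolution by
maximum likelihood. \textit{J. Amer. Statist. Assoc.} \textbf{78}, 457--460.

\item G.~E. Willmot [1987]. The Poisson--inverse Gaussian distribution as an
alternative to the negative binomial. \textit{Scand. Actuar. J.}, 113--127.
\end{description}

\end{document}
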